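# A SHORT PROOF OF THE XU–WU THEOREM ON OPTIMAL MULTI-LEVEL SUPERSATURATED DESIGNS

Claude

*Autonomous unpublished manuscript*

Xu and Wu [*Ann. Statist.* **33** (2005) 2811–2836] juxtaposed arrays of quadratic polynomials over a finite field to obtain supersaturated designs with generalized minimum aberration, and they described the aliasing between columns. A short, self-contained proof of their theorem is given, along with the lower bound on which it depends. The proof rests on factoring a difference of two squares and needs no character sums. For an odd number of levels, aliasing is read from the intersections of lines in a projective space. For an even number of levels, the theorem is sharpened: the projected $A_2$ value 2 never occurs, and the frequencies of the other values are determined.

**1. Introduction.** Screening experiments often involve more factors than the available runs can accommodate. A supersaturated design (SSD) studies all of them at the price of some aliasing among main effects. A good SSD keeps the total aliasing small and avoids concentrating it on any one pair of factors.

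Booth and Cox [2] gave systematic two-level SSDs, and Lin [4] and Tang and Wu [8] obtained them from Hadamard matrices. For $s$ levels, Xu and Wu [13] derived a lower bound under the generalized minimum aberration (GMA) criterion [11]. They attained it with quadratic columns of the kind introduced by Addelman and Kempthorne [1]. Their main construction theorem ([13], Theorem 6) establishes optimality and describes the aliasing of pairs of columns. Sun, Lin and Liu [7] later constructed other optimal SSDs from difference matrices and reviewed the subject.

The proof in [13] is the only one we have found. It uses additive characters, two evaluations of quadratic character sums, several lemmas of [1] and a six-part lemma on pairs of quadratic columns, with supporting proofs in a technical report [12]. Our starting point is instead that, for two rows $x$ and $y$, the difference $f(x)-f(y)$ in a quadratic column is the value of a linear form at $x-y$. This identity gives the optimality of the designs for every $s$ and their entire aliasing pattern for odd $s$. For even $s$ the columns are additive maps, and it suffices to count their common zeros. Passing from $(x,y)$ to $(x+y,x-y)$ is a classical device, familiar from finding the modulus of a quadratic Gauss sum (for such sums, see [3]). Here it is applied directly to the rows of the design.

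Section 2 recalls the criterion and Section 3 proves the lower bound. The ideas in these two sections are known, and proofs are included so that no result of design theory is assumed. Section 4 states the main theorem and two companions, which together contain Theorems 4–7 of [13]. Section 5 proves them, and Section 6 gives some numerical cases and a comparison. The fractions and mixed-level designs of [13] are separate constructions and are not treated.

**2. Optimality criteria.** A design $D$ has $N$ rows and $m$ columns, and we regard each column as a function from the rows to a set of $s$ levels. A column is *balanced* if it takes all levels equally often. Two columns are *orthogonal* if they take all $s^2$ pairs of levels equally often, and *fully aliased* if they differ by a permutation of levels. An $SSD(N,s^m)$ has balanced columns and $m(s-1)>N-1$.

2.1. *Generalized minimum aberration.* Let $\chi_0=1,\chi_1,\ldots,\chi_{s-1}$ be functions of the levels that are orthonormal under the uniform distribution. Following [11], put

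$$A_j(D)=N^{-2}\sum_{\{f_1,\ldots,f_j\}}\ \sum_{u_1,\ldots,u_j=1}^{s-1}\Big|\sum_x\chi_{u_1}(f_1(x))\cdots\chi_{u_j}(f_j(x))\Big|^2,$$

where the outer sum is over sets of $j$ columns and $x$ runs over the rows. A design is *optimal under GMA* if it minimizes $(A_1,A_2,\ldots)$ lexicographically. The *projected* value $A_2(f,f')$ is the $A_2$ of the two columns $f,f'$, so the *overall* value $A_2(D)$ is the sum of the projected values.

2.2. *Coincidences.* Draw two rows $x,y$ independently and uniformly, and set

$$z_f=s\,\mathbf 1\{f(x)=f(y)\}-1.$$

The matrix $(\chi_u(a)/\sqrt s)$ is unitary, so $\sum_{u\ge1}\chi_u(f(x))\overline{\chi_u(f(y))}=z_f$. Expanding the squares in the definition gives

$$A_j(D)=\sum_{\{f_1,\ldots,f_j\}}E(z_{f_1}\cdots z_{f_j}).\tag{1}$$

This is a form of the MacWilliams relation in [5, 11]; see also [9]. It shows that every $A_j$ is determined by the distribution of $\delta(x,y)$, the number of columns in which $x$ and $y$ coincide.

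We have $Ez_f\ge0$, with equality exactly when $f$ is balanced. For balanced columns, $Ez_f^2=s-1$ and

$$A_2(f,f')=s^2P\{f(x)=f(y),\ f'(x)=f'(y)\}-1.\tag{2}$$

The probability in (2) is the sum of the squared relative frequencies of the $s^2$ pairs of levels. Hence $0\le A_2(f,f')\le s-1$. The lower value is attained exactly by orthogonal pairs and the upper value exactly by fully aliased pairs.

**3. An optimality result.** The following is Theorem 1 of [13]. The moment argument comes from [10, 13], and Zhang, Fang, Li and Sudjianto [14] give a version for general convex criteria.

THEOREM 1. *Let $D$ have $N$ rows and $m$ balanced $s$-level columns. Put $M=m(s-1)$, and let $\eta$ be the fractional part of $\mu=m(N-s)/[(N-1)s]$. Then*

$$A_2(D)\ge\frac{M(M-N+1)}{2(N-1)}+\frac{(N-1)s^2\eta(1-\eta)}{2N}.$$

*Equality holds if and only if the numbers $\delta(x,y)$, $x\ne y$, differ by at most one. In that case $D$ is optimal under GMA.*

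PROOF. Given $x\ne y$, each column has a coincidence with probability $(N/s-1)/(N-1)$, so $\delta$ has conditional mean $\mu$. Let $v$ be its conditional variance. The sum $Z=\sum_f z_f=s\delta-m$ equals $M$ when $x=y$. Given $x\ne y$, it has mean $-M/(N-1)$ and variance $s^2v$. By (1),

$$2A_2(D)=EZ^2-M=\frac{M^2}{N-1}-M+\frac{N-1}{N}s^2v.$$

Let $q=\lfloor\mu\rfloor$. The integer $(\delta-q)(\delta-q-1)$ is nonnegative and has conditional mean $v-\eta(1-\eta)$. This proves the bound. Equality means that $\delta\in\{q,q+1\}$ for all $x\neq y$, which is equivalent to the stated condition because the mean is $\mu$.

In the case of equality the mean determines the distribution of $\delta$, and therefore every $A_j$. So any competing design has $A_1>0$, or a larger $A_2$, or the same values $A_j$ for all $j$. □

**4. Construction.** Let $s>2$ be a prime power, $F_s$ the field with $s$ elements and $n\ge2$. Put $N=s^n$ and $t=(s^n-1)/(s-1)$. The rows are the vectors of $F_s^n$ and the columns are polynomials in $X_1,\ldots,X_n$.

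4.1. *The arrays.* Let $H$ be the set of the $t$ linear forms whose last nonzero coefficient is 1. For $h\in H$, let $H_h$ consist of those forms in $H$ that do not involve the last variable occurring in $h$. The arrays of [13] are

$$Q_h^*=\{h^2+ah+g:\ a\in F_s,\ g\in H_h\},\qquad Q_h=\{h\}\cup Q_h^*.$$

Each $g\in H_h$ is linearly independent of $h$, so all columns are balanced.

Call a nonzero linear form, taken up to a scalar multiple, a *point*. The $s+1$ points in a two-dimensional space of forms make up a *line*. Each line through $h$ contains exactly one $g\in H_h$, and its points other than $h$ are the forms $ah+g$, $a\in F_s$. Thus the forms $ah+g$, with $a\in F_s$ and $g\in H_h$, list every point other than $h$ exactly once. In particular, $Q_h$ has $t$ columns.

4.2. *The main theorem.* Let $\tau_s$ be the number of three-element subsets of $F_s$ whose product is 1. There are $(s-1)^2$ ordered triples with product 1. Of these, $s-1$ have two specified entries equal and $\gcd(3,s-1)$ have all entries equal. Therefore

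$$\tau_s=[(s-1)(s-4)+2\gcd(3,s-1)]/6.$$

THEOREM 2. *Let $h_1,\ldots,h_k\in H$ be distinct, where $1<k\le t$. Placed side by side, $Q_{h_1},\ldots,Q_{h_k}$ form an $SSD(s^n,s^{kt})$ that is optimal under GMA, with overall $A_2=\binom k2(s^n-1)$. If $s$ is odd or $s>4$, no two columns are fully aliased. The nonzero projected $A_2$ values are as follows.*

(i) *For odd $s$, the values $(s-1)/s$, $(s-1)^2/s^2$ and $(s-1)/s^2$ are taken by*

$$\binom k2 2s,\qquad\binom k2s^2\qquad\text{and}\qquad\binom k2\frac{s^2(s^n-s^2)}{s-1}$$

*pairs, respectively.*

(ii) *For even $s$, the value 3 is taken by $\binom k2\tau_s$ pairs and the value 1 by $\binom k2(s^n-1-3\tau_s)$ pairs.*

(iii) *In particular, for $s=4$ there are $\binom k2$ fully aliased pairs, with value 3, and $\binom k2(4^n-4)$ pairs with value 1.*

This contains Theorem 6 of [13], and the case $k=2$ contains Theorem 5 there. For even $s>4$, those theorems say that the values lie in $\{0,1,2,3\}$ and give no frequencies.

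4.3. *Two related families.* The same argument yields Theorems 4 and 7 of [13].

THEOREM 3. *For $h\in H$, the columns of $H$ and $Q_h^*$ form an $SSD(s^n,s^{2t-1})$ that is optimal under GMA, with overall $A_2=s^n-s$. Column $h$ is orthogonal to the rest, and no two columns are fully aliased.*

(i) *For odd $s$, there are $s(s^n-s)/(s-1)$ nonorthogonal pairs, each with value $(s-1)/s$.*

(ii) *For even $s$, there are $s^n-s$ nonorthogonal pairs, each with value 1.*

*These pairs are semi-orthogonal in the sense of* [1]. *That is, for odd $s$, $s$ pairs of levels occur $s^{n-2}$ times and $s(s-1)/2$ occur $2s^{n-2}$ times; for even $s$, $s^2/2$ pairs of levels occur $2s^{n-2}$ times.*

THEOREM 4. *Let $s$ be odd, and delete the columns $h_1,\ldots,h_k$ from the design in Theorem 2. The result is an $SSD(s^n,s^{k(t-1)})$ with no fully aliased columns and overall $A_2=\binom k2(s^n-2s+1)$. Its nonzero projected values are $(s-1)^2/s^2$ and $(s-1)/s^2$, with the frequencies in Theorem 2(i). It is optimal under GMA for $k=t-1$ and $k=t$.*

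**5. Some proofs.** For $f=h^2+ah+g\in Q_h^*$, factoring $h(x)^2-h(y)^2$ gives

$$f(x)-f(y)=\ell_f(x-y),\qquad\text{where }\ \ell_f=\big(h(x+y)+a\big)h+g.\tag{3}$$

For a linear column, (3) holds with $\ell_f=f$.

LEMMA 1. *Two distinct rows coincide in exactly $(s^{n-1}-1)/(s-1)$ columns of $Q_h$. The same holds for $H$.*

PROOF. Fix $x\ne y$. As $a$ runs through $F_s$, so does $h(x+y)+a$. Hence, as $f$ runs through $Q_h$, the form $\ell_f$ runs once through all points. This is also true for $H$. Exactly $(s^{n-1}-1)/(s-1)$ points vanish at the nonzero vector $x-y$. □

Constant coincidence is a known property of saturated orthogonal arrays [6]. Here we have obtained it directly and will deduce orthogonality from it.

In the next two lemmas $h,h'\in H$ are distinct, $f\in Q_h$ and $f'\in Q_{h'}$. Let $L$ be the line through $h$ and $h'$. Define a set of points $S_f$ by

$$S_f=\{h\}\ \text{ if } f=h,\qquad S_f=\{bh+g:b\in F_s\}\ \text{ if }f=h^2+ah+g.$$

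For a quadratic column, $S_f$ is a line through $h$ with $h$ removed. We call it the line of $f$. Each line through $h$ belongs to exactly $s$ columns of $Q_h^*$.

LEMMA 2. *For odd $s$,*

$$A_2(f,f')=(s-1)\frac{|S_f\cap S_{f'}|}{|S_f|\,|S_{f'}|}.$$

PROOF. Since $s$ is odd, $x+y$ and $x-y$ are independent and uniform. Hence $h(x+y)$, $h'(x+y)$ and $x-y$ are independent and uniform. By (3), $\ell_f$ and $\ell_{f'}$ are independent uniform points of $S_f$ and $S_{f'}$, and they are independent of $x-y$. They are the same point with probability $p=|S_f\cap S_{f'}|/(|S_f||S_{f'}|)$. Both vanish at $x-y$ with probability $1/s$ if they are the same point, and $1/s^2$ otherwise. So (2) gives $A_2(f,f')=sp+(1-p)-1=(s-1)p$. □

Call $(f,f')$ an *$L$-pair* if both columns are quadratic and both have line $L$. There are $s^2$ such pairs.

LEMMA 3. *For even $s$, exactly $\tau_s$ of the $L$-pairs have $A_2(f,f')=3$. Every other pair $(f,f')$ has value 0 or 1.*

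PROOF. Squaring is additive, so $(f,f')$ is a homomorphism of additive groups from $F_s^n$ to $F_s^2$. If its kernel has $R$ elements and its image is $I$, then (2) gives

$$A_2(f,f')+1=R/s^{n-2}=s^2/|I|,\tag{4}$$

which is a power of 2. Extend $h,h'$ to a system of $n$ linear coordinates.

Suppose first that $(f,f')$ is not an $L$-pair. Two linear columns are orthogonal. Otherwise, after exchanging the columns if necessary, $f'$ is quadratic and $f$ has degree one in some coordinate $w\ne h'$. Indeed, if $f=h$, take $w=h$. If both columns are quadratic, one of them involves a coordinate other than $h,h'$.

Choose $\lambda$ so that $f'+\lambda f$ does not involve $w$. This polynomial is a monic quadratic in $h'$. For each choice of the other $n-2$ coordinates it has at most two roots $h'$, and then $f=0$ determines $w$. Thus $R\le2s^{n-2}$, and the value is 0 or 1.

Now consider the $L$-pairs. Let $g\in H_h$ and $g'\in H_{h'}$ be the forms on $L$. The coefficient of $h'$ in $g$ and the coefficient of $h$ in $g'$ are the same nonzero element $c$. To see this, suppose first that $h,h'$ end in the same variable; then $g=g'=c(h+h')$. If instead $h$, say, ends earlier, then $g'=h$ and $g=h'+\beta h$ for some $\beta$, so $c=1$.

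Put $h=cu$ and $h'=cv$ and divide both columns by $c^2$. The $L$-pairs become

$$u^2+au+v,\qquad v^2+bv+u\qquad(a,b\in F_s).$$

By (4), $A_2+1$ is the number of their common zeros $(u,v)$. Substituting $v=u(u+a)$ and $T=u+a$ shows that this is the number of distinct roots in $F_s$ of

$$(T+a)(T^3+aT^2+bT+1).\tag{5}$$

So $A_2+1$ is 1, 2 or 4. It is 4 exactly when the cubic has three distinct roots in $F_s$, because their sum $a$ then differs from each of them. Such cubics correspond one-to-one to the three-element subsets of $F_s$ with product 1. □

PROOF OF THEOREM 2. By Lemma 1, any $k\ge1$ of the arrays together have constant coincidence numbers. Theorem 1, with $\eta=0$ and $M=k(N-1)$, gives GMA optimality and $A_2=\binom k2(N-1)$. Taking $k=1$ shows that the columns within each $Q_h$ are orthogonal. Taking $k=2$ shows that the projected values between $Q_h$ and $Q_{h'}$ sum to $N-1$. It remains to count the pairs between two arrays and multiply by $\binom k2$.

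(i) By Lemma 2, we need only list the ways in which $S_f$ and $S_{f'}$ can meet.

- One column is linear and the other is quadratic with line $L$. There are $2s$ such pairs, with value $(s-1)/s$.
- Both are quadratic with line $L$. The sets share $s-1$ points, so these $s^2$ pairs have value $(s-1)^2/s^2$.
- Both are quadratic and their lines are distinct. The sets then share one point. It lies off $L$, since a common point on $L$ would force both lines to be $L$. Each of the $t-s-1=(s^n-s^2)/(s-1)$ points off $L$ determines the two lines, and hence $s^2$ pairs with value $(s-1)/s^2$.

(ii) By Lemma 3, $\tau_s$ pairs have value 3 and all others have value 0 or 1. Since the sum is $N-1$, exactly $N-1-3\tau_s$ have value 1.

(iii) We have $\tau_4=1$.

Finally, full aliasing means value $s-1$. This is larger than all the values above unless $s=4$. □

PROOF OF THEOREM 3. By Lemma 1, $H$ and $Q_h$ together have constant coincidence numbers. As in the preceding proof, their overall $A_2$ is $N-1$, and the columns within each array are orthogonal. The two copies of $h$ contribute $s-1$ and are orthogonal to all other columns. Deleting one copy leaves $A_2=N-s$ and coincidence numbers that differ by at most one, so Theorem 1 applies.

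A nonorthogonal pair consists of some $f\in Q_h^*$ and some $h'\in H$, $h'\ne h$. For odd $s$, Lemma 2 gives value $(s-1)/s$ when $h'\in S_f$ and 0 otherwise, so there are $s(t-1)$ such pairs. In each, $f=h^2+a'h+ch'$ for some $a',c$. For fixed $h'$, this quadratic in $h$ takes one value once and $(s-1)/2$ values twice, which is semi-orthogonality. For even $s$, Lemma 3 gives value 1, so there are $N-s$ such pairs. Each has $|I|=s^2/2$ by (4), and the elements of $I$ occur equally often. All these values are less than $s-1$. □

PROOF OF THEOREM 4. Deleting the linear columns removes exactly the first kind of pair in the proof of Theorem 2(i). This lowers $A_2$ by $\binom k2\,2(s-1)$. For $k=t$ the deleted columns are all of $H$, so the coincidence numbers remain constant by Lemma 1. For $k=t-1$ they are all but one column of $H$, so the numbers differ by at most one. Apply Theorem 1. □

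**6. Some small designs and comparison.** Table 1 lists frequencies given by Theorem 2. The first three rows agree with Tables 1 and 3 of [13], and the fourth agrees with Theorem 5(iii) there. The last two are cases for which [13] gives no frequencies.

TABLE 1
*Nonzero projected $A_2$ values, with frequencies in parentheses*

| $s$ | $n$ | $k$ | $N$ | $m$ | Values |
|---|---|---|---|---|---|
| 3 | 2 | 4 | 9 | 16 | 4/9 (54), 2/3 (36) |
| 3 | 3 | 2 | 27 | 26 | 2/9 (81), 4/9 (9), 2/3 (6) |
| 5 | 2 | 6 | 25 | 36 | 16/25 (375), 4/5 (150) |
| 4 | 2 | 2 | 16 | 10 | 1 (12), 3 (1) |
| 8 | 2 | 2 | 64 | 18 | 1 (48), 3 (5) |
| 16 | 2 | 2 | 256 | 34 | 1 (162), 3 (31) |

The proof in [13] takes $h=X_1$ and $h'=X_2$ without loss of generality. For even $s$, the equality of the two coefficients in Lemma 3 is what justifies this, and it cannot be omitted. If $g$ is replaced by $\lambda_hg$, $\lambda_h\neq0$, in the definition of $Q_h^*$, the argument is unchanged except that the constant term of the cubic in (5) becomes $\lambda_{h'}/\lambda_h$. In $F_4$ the only three distinct nonzero elements have product 1. So for $s=4$ and $k\le3$, distinct multipliers give optimal designs with no fully aliased columns.
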